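\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IO}{{\mathbb O}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ka}{{\cal A}}
\newcommand{\ke}{{\cal E}}
\newcommand{\kl}{{\cal L}}
\newcommand{\kn}{{\cal N}}
\newcommand{\ko}{{\cal O}}
\newcommand{\kp}{{\cal P}}
\newcommand{\kr}{{\cal R}}
\newcommand{\ku}{{\cal U}}
\newcommand{\gog}{{\mathfrak g}}
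\newcommand{\NS}{{\rm NS}}
\newcommand{\Alg}{{\rm Alg}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent0mm{\Large\bf The Exceptional Jordan Algebra\\
in the Cohomology of Projective Manifolds}}

\bigskip

\bigskip

\bigskip

Let $X$ be a complex projective manifold. By the Hard Lefschetz theorem,
multiplication $L_D$ with an ample class $D$ extends to a representation of
$sl_2$ on $H^*(X)$, with lowering operator $\Lambda_D$. Looijenga and Lunts
\cite{LL} proved that all these operators together generate a semisimple
graded Lie algebra, the N\'eron--Severi Lie algebra $\gog_{\NS}(X)$. Which
Lie algebras are obtained in this way? In this paper we show that the
exceptional Lie algebra of type $E_7$ occurs as a simple factor, and that it
brings the exceptional Jordan algebra with it.

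The link with Jordan algebras is the following. If the operators $\Lambda_D$
commute, the Lie algebra lives in degrees $-2$, $0$, $2$, and its part of
degree two is a Jordan algebra. These Jordan--Lefschetz pairs are classified
in \cite[Sect.\ 2]{LL}. There are four classical series and one exceptional
pair. The latter is of type $E_7$ and belongs to the $27$-dimensional Albert
algebra $J$ of hermitian $3\times3$ matrices over the octonions.
The classical series are produced by abelian varieties and hyperk\"ahler
manifolds \cite[Sect.\ 3, 4]{LL}. For the exceptional pair Looijenga and
Lunts had only a topological realization, and they asked for an
algebro-geometric one, specifically on a Calabi--Yau threefold. The same
threefold is sought in supergravity \cite{GK}. As far as I know, no projective
manifold of any kind has been found whose N\'eron--Severi Lie algebra has an
exceptional factor. The computations for flag varieties \cite{LL} and Schubert
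varieties \cite{Pat}, for instance, lead to orthogonal and symplectic Lie
algebras. Nor is the existence of a realization a formal consequence of the
Hodge--Riemann relations: Amini, Huh, and Larson \cite{AHL} exhibit a Lefschetz
module which, with its given cone, does not come from geometry.

We first realize the exceptional pair by means of a few divisor classes
(Thm.\ \ref{fivefold}).

\bigskip

{\it There exist a projective manifold $X$ of dimension five, a
four-dimensional space $V$ of rational divisor classes containing an ample
class, and a subspace $M\subset H^2\oplus H^4\oplus H^6\oplus H^8$ of graded
dimension $(1,27,27,1)$, such that the operators $L_D$ and $\Lambda_D$ with
$D\in V$ preserve $M$ and generate on it the Lie algebra of type $E_7$
associated with $J$.}

\bigskip

The other divisor classes on $X$ need not preserve $M$. They can be
removed by a general construction, and this gives the main result
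(Thm.\ \ref{main}).

\bigskip

{\it There exists a rational projective manifold $Z$ such that
$\gog_{\NS}(Z)$ has a simple factor of type $E_7$ with the Jordan--Lefschetz
grading $27+79+27$. Its part of degree two is the Albert algebra.}

\bigskip

Thus the last type of Jordan--Lefschetz pair occurs in algebraic geometry.
Note that the theorem provides a factor of $\gog_{\NS}(Z)$ and not the whole
Lie algebra, and that $Z$ has large dimension. It does not decide whether a
Calabi--Yau threefold can serve.

The obstacle to a construction is that the module $M$ is very special,
whereas general constructions of varieties only allow one to move intersection
numbers by a small amount. Two observations overcome this. Firstly, $J$ is
generated by the unit and three further elements, and such a four-dimensional
subspace can be chosen arbitrarily close to a special Jordan subalgebra, where
it is easy to model. Secondly, $19$ of the $27$ dimensions of $M\cap H^4$ will
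be spanned by classes $u$ that are annihilated by a nef class $b$. For the
polarization $b+\varepsilon\omega$ these classes have length of order
$\sqrt\varepsilon$. Hence, a very small change of the intersection numbers
involving $u$ has an arbitrarily prescribed effect on the Lefschetz module.

The paper is organized as follows. In Sect.\ \ref{albert} we fix the notation
and collect what is needed about $J$. In Sect.\ \ref{flexible} we show that the
class of a complete intersection can be perturbed in any algebraic direction
without losing the Lefschetz hyperplane theorem (Prop.\ \ref{perturb}).
Sect.\ \ref{ambient} introduces an explicit ambient variety and computes its
intersection numbers. The fivefold is constructed in Sect.\ \ref{construction}.
In Sect.\ \ref{blowup} we show that a Lie algebra generated by some divisor
classes on some part of the cohomology is always a factor of the
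N\'eron--Severi Lie algebra of another variety (Prop.\ \ref{factor}).

\section{Lefschetz submodules and the Albert algebra}\label{albert}

Cohomology has rational coefficients, and $\NS(X)\subset H^2(X)$ is the
$\IQ$-vector space spanned by the divisor classes. Projective manifolds are
connected.

Let $V$ be a finite dimensional $\IQ$-vector space. A {\it $V$-module} is a
finite dimensional graded vector space $M=\oplus M_k$ with commuting operators
$L_D$ of degree two, which depend linearly on $D\in V$. We call $D$ a Lefschetz
element if $L_D^k:M_{-k}\to M_k$ is bijective for all $k\geq0$. In this case
there is a unique operator $\Lambda_D$ of degree $-2$ such that
$[L_D,\Lambda_D]$ is multiplication by $k$ on $M_k$. If Lefschetz elements
exist, $\gog(V,M)$ denotes the Lie algebra generated by all $L_D$ and
$\Lambda_D$. Since $\Lambda_D$ is a rational function of $D$, any Zariski dense
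set of Lefschetz elements gives the same Lie algebra.

For a projective manifold $X$ of dimension $n$ we place $H^{n+k}(X)$ in degree
$k$. By definition $\gog_{\NS}(X)=\gog(\NS(X),H^*(X))$. This Lie algebra is
semisimple \cite[(1.6)]{LL}.

\begin{definition}---
Let $V\subset\NS(X)$ be a subspace containing an ample class. A graded
subspace $M\subset H^*(X)$ is a Lefschetz submodule for $V$ if
$V\cdot M\subset M$ and $\dim M_{-k}=\dim M_k$ for all $k$.
\end{definition}

A Lefschetz element $D\in V$ for $H^*(X)$ is then also one for $M$, because an
injective map $M_{-k}\to M_k$ is bijective. So $M$ has its own primitive
decomposition and is preserved by $\Lambda_D$. Therefore, $\gog(V,M)$ is a
quotient of $\gog(V,H^*(X))$.

\bigskip

Let $\IO$ be the rational octonion algebra generated by the usual units
$i,j,l$, whose norm is positive definite. Let $J$ be the Jordan algebra of
hermitian $3\times3$ matrices over $\IO$, with product
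$x\circ y=\frac12(xy+yx)$. We write $N(x,y,z)$ for the symmetric trilinear form
with $N(x,x,x)=\det(x)$. The $J$-module
$$\ka=\ka_{-3}\oplus\ka_{-1}\oplus\ka_1\oplus\ka_3
=\IQ\oplus J\oplus J^*\oplus\IQ$$
is defined by $L_x(1)=x$, $L_x(y)=N(x,y,\cdot\,)$, and
$L_x(\varphi)=\varphi(x)$. We use the following classical facts, see
\cite[Sect.\ 2]{LL} and \cite[Ch.\ VIII, IX]{Jac}. The Lie algebra
$\gog(J,\ka)$ is the Tits--Koecher algebra of $J$. It is simple of type $E_7$,
and $\ka$ is its irreducible representation of dimension $56$. Its graded
pieces $\gog_{-2}$, $\gog_0$, $\gog_2$ have dimension $27$, $79$, $27$. One has
$\gog_2=\{L_x\mid x\in J\}$ and
$$[[L_x,\Lambda_1],L_y]=2L_{x\circ y}.$$

\begin{lemma}\label{generate}---
i) The triples in $J^3$ which together with $1$ generate the algebra $J$ form
a non-empty Zariski open set.

ii) If a subspace $V\subset J$ contains $1$ and generates $J$, then
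$\gog(V,\ka)=\gog(J,\ka)$.
\end{lemma}

\prf {\it i)} This is well known, and openness is clear. Let $a[pq]$ be the
hermitian matrix with entry $a$ at the place $(p,q)$ and no other entries
except $\bar a$ at $(q,p)$. Consider the subalgebra generated by $1$ and
$${\rm diag}(1,2,3),\qquad 1[12]+1[23],\qquad i[12]+j[23]+l[13].$$
It contains the diagonal idempotents, and hence the five off-diagonal summands
separately. By the rule $2\,a[pq]\circ a'[qs]=aa'[ps]$ for distinct $p,q,s$,
the set of $a$ for which $a[pq]$ belongs to the subalgebra is independent of
$p\neq q$ and closed under multiplication. It contains $1,i,j,l$, so it is
$\IO$.

{\it ii)} The set of $x$ with $L_x\in\gog(V,\ka)$ contains $V$ and is closed
under the Jordan product. So $\gog(V,\ka)$ contains $\gog_2$ and
$\gog_{-2}=({\rm ad}\,\Lambda_1)^2\gog_2$. These two subspaces generate an
ideal, which is the whole simple Lie algebra.\qed

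\bigskip

On $J_\IR$ we use the scalar product $\langle x,y\rangle=\frac16\tr(x\circ y)$.
The form $N(1,\cdot\,,\cdot\,)$ has signature $(1,26)$. The orthogonal
complement of $1$ consists of the traceless matrices, and there the form is
$-\langle~,~\rangle$. Let $\Pi\subset J_\IR$ be the nine-dimensional space of
traceless matrices whose third row and column vanish. The element
$e={\rm diag}(1,1,-2)$ is a unit vector orthogonal to $\Pi$. Expanding the
determinant gives, for $x,x'\in\Pi$ and $y\in J_\IR$,
\begin{equation}\label{norm}
\begin{array}{c}
N(x,1,y)=-\langle x,y\rangle,\qquad N(x,e,y)=2\langle x,y\rangle,\\[2pt]
N(x,x',y)=-\langle x,x'\rangle\, y_{33}.
\end{array}
\end{equation}

\section{Fivefolds with prescribed fundamental class}\label{flexible}

For a projective manifold $Y$ let $\Alg^k(Y)\subset H^{2k}(Y)$ be the span of
the classes of algebraic cycles. Recall that the Chern character maps
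$K_0(Y)\otimes\IQ$ onto $\oplus_k\Alg^k(Y)$.

\begin{lemma}\label{bundle}---
Every element of $K_0(Y)$ is the difference of a vector bundle and a trivial
bundle.
\end{lemma}

\prf It suffices to treat $-[F]$ for a vector bundle $F$. For a sufficiently
ample line bundle $\kl$ there are exact sequences of vector bundles
$0\to F'\to(\kl^{-1})^{\oplus a}\to F\to0$ and
$0\to\kl^{-1}\to\ko^{\oplus a'}\to F''\to0$. Then
$-[F]=[F']+a[F'']-aa'[\ko]$.\qed

\bigskip

We need the coverings of Bloch and Gieseker \cite{BG}, together with the fact
that they do not change the cohomology in low degree.

\begin{lemma}\label{cover}---
Let $\kl$ be a very ample line bundle on a projective manifold $Y$ of dimension
at least two, and let $q\geq1$. There exist a projective manifold $Y'$, a finite
surjective morphism $\pi:Y'\to Y$, and an ample and globally generated line
bundle $\kl'$ with $\kl'^q\cong\pi^*\kl$, such that $\pi^*$ is bijective on
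$H^k$ for $k<\dim Y$.
\end{lemma}

\prf Embed $Y$ in $\IP^s$ by $\kl$ and choose coordinates $x_0,\ldots,x_s$ such
that $Y$ is transversal to all coordinate subspaces. The preimage $Y'$ of $Y$
under $[x_i]\mapsto[x_i^q]$ is smooth, and we let $\kl'=\ko(1)$. The sheaf
$\pi_*\IC$ splits according to the characters $\chi=(\chi_0,\ldots,\chi_s)$ of
$\mu_q^{s+1}/\mu_q$. The summand for $\chi=1$ is $\IC$. For $\chi\neq1$ it is
the extension by zero of a local system on the open set where $x_i\neq0$ for
all $i$ with $\chi_i\neq1$. This set is smooth and affine, so the compactly
supported cohomology of the local system vanishes in degrees less than
$\dim Y$. The case $k=0$ shows that $Y'$ is connected.\qed

\bigskip

The following proposition combines these coverings with rational twists of
vector bundles (cf.\ \cite[Sect.\ 6.2]{Laz}) and two classical theorems.
By Sommese's theorem \cite[Thm.\ 7.1.1]{Laz}, if the zero locus $X$ of a section
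of an ample vector bundle on a projective manifold $Y'$ is smooth of the
expected dimension, then $H^k(Y')\to H^k(X)$ is bijective for $k<\dim X$.
By Hilbert's solution of Waring's problem \cite{Hil}, there is a number $g(k)$
such that every non-negative integer is a sum of $g(k)$ $k$-th powers of
non-negative integers. The same then holds for non-negative rational numbers,
since $p/q=pq^{k-1}/q^k$.

\begin{proposition}\label{perturb}---
Let $Y$ be a projective manifold of dimension $d$. There is an integer
$m_0\geq5$ with the following property. Let $m\geq m_0$, let $\xi$ be the
hyperplane class of $\IP^m$, and let $\omega_Y\in\NS(Y)$ be ample. Put
$$\tilde Y=Y\times\IP^m,\qquad\omega=\omega_Y+\xi,\qquad r=d+m-5.$$
Then there is an open neighbourhood $\ku$ of $0$ in
$\oplus_{k=0}^d\Alg^k(Y)_\IR$ such that for every rational
$\gamma=(\gamma_k)\in\ku$ there exist a projective manifold $X$ of dimension
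five and a finite morphism $X\to\tilde Y$ satisfying:

i) $H^k(\tilde Y)\to H^k(X)$ is bijective for $k\leq4$.

ii) For some $\lambda\in\IQ_{>0}$ and all $\alpha\in H^{10}(\tilde Y)$,
$$\int_X\alpha=\lambda\int_{\tilde Y}\alpha\cdot
\Bigl(\omega^r+\sum_{k=0}^d\gamma_k\,\omega^{r-k}\Bigr).$$
\end{proposition}

\prf Dividing by $1+\gamma_0$, we may assume $\gamma_0=0$. For a vector bundle
$F$ write $c(F;s)=\sum_kc_k(F)s^k$.

For each $1\leq k\leq d$ choose finitely many vector bundles $F_{k,i}$ on $Y$
with $c_1=\ldots=c_{k-1}=0$, such that the classes $c_k(F_{k,i})$ form a basis
of $\Alg^k(Y)$ together with its negative. They exist by Lemma \ref{bundle},
applied to elements of $K_0(Y)$ whose Chern character is concentrated in degree
$2k$. We claim that
\begin{equation}\label{product}
1+\gamma_1+\ldots+\gamma_d=\prod_{k,i}\ \prod_{l=1}^{g(k)}c(F_{k,i};s_{k,i,l})
\end{equation}
with rational numbers $s_{k,i,l}\geq0$ that tend to zero with $\gamma$.
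Suppose that the factors with first index less than $k$ have been chosen and
that their product is correct in degrees less than $2k$. The error in degree
$2k$ is a rational class that tends to zero with $\gamma$. Write it as
$\sum_ia_ic_k(F_{k,i})$ with small rational $a_i\geq0$, and write
$a_i=\sum_ls_{k,i,l}^k$. Then the $s_{k,i,l}$ are small, and the new product is
correct in degrees at most $2k$. This proves the claim.

The sum of the ranks of the bundles in (\ref{product}) depends only on $Y$.
Choose $m_0\geq5$ such that $r$ is at least this sum. Let $\kl$ be a very ample
line bundle on $\tilde Y$ of class $a\omega$, and choose an integer $t_0$ such
that all $F_{k,i}\otimes\kl^{t_0}$ are globally generated on $\tilde Y$.
Discard the factors of (\ref{product}) with $s=0$. For each remaining factor
$c(F;s)$ put $t=1/(as)$. If $\ku$ is small, then $t>t_0$.

Let $q$ be a common denominator of these numbers $t$, and take $Y'\to\tilde Y$
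and $\kl'$ as in Lemma \ref{cover}. Each bundle $F\otimes\kl'^{qt}$ on $Y'$ is
ample and globally generated. If $\rho$ is its rank, its top Chern class is
$$s^{-\rho}\sum_kc_k(F)\,s^k\,\omega^{\rho-k}.$$
Let $\ke$ be the direct sum of these bundles and of as many copies of $\kl'$ as
are needed to reach the rank $r$. By (\ref{product}), $c_r(\ke)$ is a positive
multiple of $\omega^r+\sum\gamma_k\omega^{r-k}$. The zero locus $X$ of a general
section of $\ke$ is smooth of dimension five and satisfies {\it ii)}. Sommese's
theorem and Lemma \ref{cover} give {\it i)}.\qed

\section{The ambient variety}\label{ambient}

The variety to which Prop.\ \ref{perturb} will be applied is a product
$Y=Y_1\times Y_2$.

\bigskip

{\bf i)} Let $\Sigma$ be the blow-up of $\IP^2$ in three points and
$Y_1=\Sigma^4$. We identify $H^2(\Sigma)$ with the subspace of $H^2(Y_1)$ that
is invariant under the symmetric group $S_4$. Choose an ample class
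$a\in H^2(\Sigma)$, and let $V_0$ be its orthogonal complement for the
intersection form of $\Sigma$. Then $\dim V_0=3$, and
$q(D,D')=-(D.D')/(a.a)$ is positive definite on $V_0$.

\bigskip

{\bf ii)} Let $C\subset\IP^2$ be an elliptic curve in Weierstrass form without
complex multiplication. Let $B=C^{19}$ and
$$S=C\times B\times\IP^5\times\IP^5.$$
Denote by $\eta$ and $\eta'$ the hyperplane classes of the last two factors, and
by $\theta$ a very ample class on $B$. For large $n$ there is an embedding
$\phi:B\times\IP^5\to\IP^n$ of class $\theta+\eta$. We regard $\IP^2$ as a
linear subspace of $\IP^n$ and embed $S$ in $(\IP^n)^3$ by
$$(x,y,z,z')\longmapsto(x,\phi(y,z),\phi(-y,z')).$$
We may assume that its codimension $c=3n-30$ is at least six. Let $Y_2$ be the
blow-up of $(\IP^n)^3$ along $S$ and $E$ the exceptional divisor. Let $b,p,p'$
be the three hyperplane classes, and put
$$t=p+p',\qquad w=p-p'.$$
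On $S$ one has $t=\eta+\eta'+2\theta$ and $w=\eta-\eta'$, and $b$ is the
pull-back of a class of degree three on $C$.

\bigskip

For $z\in H^*(S)$ and $k\geq1$ let $E^kz$ denote the direct image in $H^*(Y_2)$
of the class $(E|_E)^{k-1}z$ on $E$. Then $E^kz\cdot E^lz'=E^{k+l}zz'$ and
\begin{equation}\label{blow}
H^*(Y_2)=H^*((\IP^n)^3)\oplus\bigoplus_{k=1}^{c-1}E^kH^*(S).
\end{equation}
Hodge classes on a power of an elliptic curve are polynomials in divisor
classes (see \cite{vG}). Hence all Hodge classes on $Y$ are algebraic.

Let $\alpha,\beta$ be a basis of $H^1(C)$, and let $\alpha_i,\beta_i$ be the
same basis on the $i$-th factor of $B$. Since $C$ has no complex multiplication,
the classes $z_i=\alpha\beta_i-\beta\alpha_i$ form a basis of the Hodge classes
in $H^1(C)\otimes H^1(B)$. Put
$$u_i=Ez_i,\qquad U=\langle u_1,\ldots,u_{19}\rangle\subset H^4(Y_2).$$
As $C$ is a curve, we have the relations
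$$b\cdot U=0\qquad{\rm and}\qquad b^2E=0.$$

There are two involutions of $Y_2$. The involution $\iota$ exchanges the last
two factors $\IP^n$. It acts on $S$ by $(x,y,z,z')\mapsto(x,-y,z',z)$, so it
fixes $b,t,E$ and is $-1$ on $w$ and on $U$. The involution $\sigma$ comes from
a linear involution of the first factor $\IP^n$ that extends $-1$ on $C$. It
fixes $b,t,w,E$ and is $-1$ on $U$. We let $G=S_4\times\langle\iota\rangle$, and
denote by $\chi$ the character of $G$ which is trivial on $S_4$ and has
$\chi(\iota)=-1$.

Fix $m\geq m_0$ as in Prop.\ \ref{perturb}. On $\tilde Y=Y\times\IP^m$ we use
the ample class
$$\omega=\omega_0-\delta E,\qquad \omega_0=a+b+t+\xi,$$
where the small rational number $\delta>0$ will be fixed in Lemma \ref{base}.
Define
$$W_+=\langle a,b,t,\xi,E\rangle,\qquad W=V_0\oplus W_+,\qquad
K=wW\oplus U\subset H^4(\tilde Y).$$
Then $\dim W=8$ and $\dim K=27$. The classes in $W$ are $G$-invariant.

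\begin{lemma}\label{isotypic}---
There are decompositions $H^2(\tilde Y)=\IQ w\oplus R^2$ and
$H^4(\tilde Y)=K\oplus R^4$ with $W\subset R^2$ and $W\cdot R^2\subset R^4$,
such that
$$\int_{\tilde Y}x\,\rho\,\psi=0$$
for all $x\in\IQ w\oplus K$, all $\rho\in R^2\oplus R^4$, and all $G$-invariant
Hodge classes $\psi$.
\end{lemma}

\prf The part of $H^2(S)$ on which $\iota$ is $-1$ is
$\IQ w\oplus(H^1(C)\otimes H^1(B))$. By (\ref{blow}) and the K\"unneth formula,
the Hodge classes of degree two and four which transform by $\chi$ are therefore
$\IQ w$ and $K$. Let $R^k$ be the sum of the other isotypic components of
$H^k(\tilde Y)$ and of the largest Hodge substructure without Hodge classes.
Multiplication by an invariant Hodge class respects these decompositions. The
linear form $\rho\mapsto\int x\rho\psi$ is a morphism of Hodge structures and
transforms by $\chi$, so it vanishes on $R^k$.\qed

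\bigskip

Next we determine the relations among the products that will matter. In the
polynomial ring ${\rm Sym}(W\oplus\IQ w\oplus U)$ consider the subspace
$$\kp=W\cdot K\cdot K,$$
and let $\kr$ be the kernel of the natural map $\kp\to H^{10}(\tilde Y)$.
From now on we identify $W$ with $wW\subset K$ whenever it appears as an
argument of a multilinear form on $K$. A linear form on $\kp$ is written as
$T(D,x,y)$ with $D\in W$ and $x,y\in K$. Every symmetric trilinear form on $K$
defines such a linear form, because multiplication identifies
$w\kp$ with a subspace of ${\rm Sym}^3K$.

\begin{lemma}\label{free}---
The space $\kr$ is spanned by $b^2Ew^2$ and $b\cdot U\cdot K$.
\end{lemma}

\prf By the K\"unneth formula we can treat the three factors of $\tilde Y$
separately. On $\IP^m$ the classes $1,\xi,\xi^2,\xi^3$ are independent. On
$Y_1$ the map ${\rm Sym}^kH^2(\Sigma)\to H^{2k}(Y_1)$ is injective for
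$k\leq4$, since its component in $H^2(\Sigma)^{\otimes k}$ is the
symmetrization. On $Y_2$ we must show that the following classes of degree at
most ten are independent:
$$b^it^jw^2,\qquad t^jE^kw^2\ \ {\rm and}\ \ bt^jE^kw^2\ \ (k\geq1),\qquad
t^jE^kwu_i,\qquad t^jE^ku_iu_l.$$
Those of the first kind are independent in $H^*((\IP^n)^3)$. For the others we
use (\ref{blow}) and $c\geq6$. It suffices to see that
$$t^jw^2,\qquad bt^jw^2,\qquad t^jwz_i,\qquad t^jz_iz_l\quad(i\leq l)$$
are independent in $H^*(S)$ for $j\leq3$. Their components of lowest degree in
$H^*(B)$ are obtained by replacing $t$ with $\eta+\eta'$. These components are
independent, because $\eta$ and $\eta'$ satisfy no relation of degree at most
five, and because the classes $1$, $b$, $z_i$, and
$z_iz_l=-\alpha\beta(\alpha_i\beta_l+\alpha_l\beta_i)$ are independent in
$H^*(C\times B)$.\qed

\bigskip

Let $\Gamma=\oplus_k\Alg^k(Y)^G$. For $\gamma\in\Gamma_\IR$ define a linear form
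on $\kp_\IR$ by
$$T_\gamma(D,x,y)=-\int_{\tilde Y}Dxy\cdot
\Bigl(\omega^r+\sum_k\gamma_k\omega^{r-k}\Bigr).$$

\begin{corollary}\label{onto}---
The affine map $\gamma\mapsto T_\gamma$ sends $\Gamma$ onto the space of all
linear forms on $\kp$ that vanish on $\kr$.
\end{corollary}

\prf The space $\kp/\kr$ consists of $G$-invariant Hodge classes of degree ten.
By the Hard Lefschetz theorem and the Hodge--Riemann relations, the form
$\int\psi\psi'\omega^{r-5}$ is non-degenerate on the space of all such classes.
Since $\xi=\omega-\omega_Y$, this space equals
$\sum_{k\leq5}\Alg^k(Y)^G\,\omega^{5-k}$.\qed

\bigskip

It remains to describe $T_0$. The involution $\sigma$ shows that
\begin{equation}\label{sigma}
T_0(W,W,U)=0.
\end{equation}
The orthogonal group of $(V_0)_\IR$ acts on $H^*(\Sigma,\IR)$ by algebra
automorphisms. Hence it acts on $H^*(\tilde Y,\IR)$, fixing $W_+$, $w$, $U$,
and the integral. Thus $T_0$ vanishes on monomials with an odd number of factors
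from $V_0$, and there is a linear form $\kappa$ on $W_+$ with
\begin{equation}\label{kappa}
T_0(D,D',v)=-q(D,D')\,\kappa(v)\qquad(D,D'\in V_0,\ v\in W_+).
\end{equation}
For $v\in W_+$ let $F(v)=T_0(v,v,v)$, and let $Q_v$ be the bilinear form
$T_0(v,\cdot\,,\cdot\,)$ on $W_+$. If it is non-degenerate, $Q_v^{-1}$ denotes
the induced form on $W_+^*$.

\begin{lemma}\label{base}---
The form $T_0(\omega,\cdot\,,\cdot\,)$ is negative definite on $U$. If $\delta$
is small enough, then $F(b)>0$ and $\kappa(b)>0$, the form $Q_b$ has signature
$(1,4)$, and $Q_b^{-1}(\kappa,\kappa)>0$.
\end{lemma}

\prf For $u\in U$ the class $u\omega^{r+2}$ is orthogonal to $R^2$ by Lemma
\ref{isotypic} and to $w$ by (\ref{sigma}). So $u$ is a primitive class of type
$(2,2)$, and the first assertion follows from the Hodge--Riemann relations.

For the rest, first put $\delta=0$ and omit $E$. Let
$v=x_1a+x_2b+x_3t+x_4\xi$ and $D\in V_0$, and write $q=q(D,D)$. Up to a positive
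factor, $-\int w^2(\omega_0+s(v+D))^{r+3}$ is
$$\bigl((1+sx_1)^2-s^2q\bigr)^4\,(1+sx_2)^n\,(1+sx_3)^{2n-2}\,(1+sx_4)^m.$$
Taking the coefficient of $s^3$ we find, up to positive factors,
$$\kappa(v)=6x_1+nx_2+(2n-2)x_3+mx_4,\qquad
Q_b(v,v)=\Bigl(\sum\mu_ix_i\Bigr)^2-\sum\mu_ix_i^2,$$
where $\mu=(8,\,n-1,\,2n-2,\,m)$. In particular $F(b)>0$ and $\kappa(b)>0$, and
$Q_b$ has signature $(1,3)$. The inverse form takes on a covector $(k_i)$ the
value
$$\frac{(\sum k_i)^2}{\sum\mu_i-1}-\sum\frac{k_i^2}{\mu_i}.$$
For $(k_i)=(6,n,2n-2,m)$ this is $\frac12-\frac1{n-1}>0$.

Now let $\delta>0$. If $\psi$ is pulled back from
$Y_1\times(\IP^n)^3\times\IP^m$, then $\int E^k\psi=0$ for $0<k<c$, and
$\int E^c\psi$ is $(-1)^{c-1}$ times the integral of $\psi$ over
$\tilde S=Y_1\times S\times\IP^m$. So the numbers just computed change by
$O(\delta^c)$. The numbers $\kappa(E)$ and $Q_b(E,v)$, with $v$ as above, are
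$O(\delta^{c-1})$. Finally,
$$Q_b(E,E)=\delta^{c-2}\binom{r}{c-2}\int_{\tilde S}w^2b\,\omega_0^{r-c+2}
+O(\delta^{c-1}).$$
The last integral is three times an integral over a fibre of $\tilde S\to C$. On
this fibre $w$ is non-zero, and it is primitive because $\iota^*w=-w$. By the
Hodge index theorem the integral is negative.

Use $\delta^{1-c/2}E$ as the fifth basis vector of $(W_+)_\IR$ and let
$\delta\to0$. Then $Q_b$ converges to the orthogonal sum of the form above and a
negative line, and $\kappa$ converges to the form above extended by zero. The
assertions are open conditions and hold in the limit.\qed

\bigskip

We fix such a $\delta$, and with it $\omega$ and the neighbourhood $\ku$ of
Prop.\ \ref{perturb}.

\section{The exceptional module on a fivefold}\label{construction}

The class $b$ is nef. For a small rational number $\varepsilon>0$ consider the
ample class $h$ and the four-dimensional space $V$ given by
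$$h=b+\varepsilon\omega\in W_+,\qquad V=\IQ h\oplus V_0\subset W.$$
The inequalities of Lemma \ref{base} and the assertion on the signature remain
true with $h$ in place of $b$. Put $\kp_V=V\cdot K\cdot K\subset\kp$. We look
for $\gamma\in\ku$ such that $T_\gamma$ agrees on $\kp_V$ with the norm of $J$.
This is done first over $\IR$, where $V$ is placed inside a special Jordan
subalgebra.

\begin{proposition}\label{real}---
If $\varepsilon$ is small enough, there exist $\gamma\in\Gamma_\IR\cap\ku$ and a
linear isomorphism $j:K_\IR\to J_\IR$ with $j(h)=1$ such that
\begin{equation}\label{match}
T_\gamma(D,x,y)=F(h)\,N(jD,jx,jy)\qquad(D\in V,\ x,y\in K).
\end{equation}
\end{proposition}

\prf Equip $K_\IR$ with the form $T_0(h,\cdot\,,\cdot\,)/F(h)$. The
decomposition $K=W_+\oplus V_0\oplus U$ is orthogonal. The form has signature
$(1,4)$ on $W_+$ and is negative definite on $V_0$ by (\ref{kappa}). Since
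$b\cdot U=0$, we have
\begin{equation}\label{short}
T_0(h,u,u')=\varepsilon\,T_0(\omega,u,u')\qquad(u,u'\in U),
\end{equation}
so the form is negative definite on $U$ as well. We construct $j$ as an isometry
onto $(J_\IR,N(1,\cdot\,,\cdot\,))$.

Put $j(h)=1$, and choose any isometric embedding of $(V_0)_\IR$ into $\Pi$. Let
$\Pi'\subset\Pi$ be the six-dimensional orthogonal complement of the image. Let
$W'$ be the four-dimensional orthogonal complement of $h$ in $(W_+)_\IR$, with
the euclidean form $-Q_h/F(h)$. The restriction of $\kappa/\kappa(h)$ to $W'$
has squared norm
$$1-\frac{F(h)\,Q_h^{-1}(\kappa,\kappa)}{\kappa(h)^2}<1.$$
Hence there is an isometric embedding $j:W'\to\IR e\oplus\Pi'$ with
$-2\langle jv,e\rangle=\kappa(v)/\kappa(h)$. Equivalently,
\begin{equation}\label{corner}
(jv)_{33}=\kappa(v)/\kappa(h)\qquad{\rm for~all~}v\in W_+.
\end{equation}
Finally, map $U_\IR$ isometrically onto the orthogonal complement of $j(W_\IR)$,
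which has dimension $19$.

Let us compare the two sides of (\ref{match}) for $\gamma=0$. They agree for
$D=h$, because $j$ is an isometry. Let $D,D',D''\in V_0$ and $v\in W_+$. By
(\ref{norm}), (\ref{corner}), and (\ref{kappa}),
$$F(h)\,N(jD,jD',jv)=-F(h)\langle jD,jD'\rangle\frac{\kappa(v)}{\kappa(h)}
=-q(D,D')\kappa(v)=T_0(D,D',v).$$
Both sides vanish on $(D,D',D'')$. Since $jv\in\IR1\oplus\IR e\oplus\Pi'$,
formula (\ref{norm}) shows that $N(jD,jv,\cdot\,)$ is a multiple of
$\langle jD,\cdot\,\rangle$. So both sides also vanish on $(D,v,y)$ for
$y\in W_+\oplus U$.

Only the triples $(D,D',u)$ and $(D,u,u')$ with $u,u'\in U$ are left, and on
these $T_0$ vanishes. Take the monomial basis of $\kp$ formed from a basis of
$V_0$ and from $a,b,t,\xi,E,w,u_i$. Let $\Delta_\varepsilon$ be the linear form
on $\kp_\IR$ with
$$\begin{array}{rcl}
\Delta_\varepsilon(D,D',u)&=&F(h)\,N(jD,jD',ju),\\[2pt]
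\Delta_\varepsilon(D,u,u')&=&F(h)\,N(jD,ju,ju')
\end{array}$$
that vanishes on all other monomials. Then $T_0+\Delta_\varepsilon$ equals the
right hand side of (\ref{match}) on $\kp_V$. By Lemma \ref{free},
$\Delta_\varepsilon$ vanishes on $\kr$.

Now let $\varepsilon\to0$. Then $F(h)\to F(b)>0$, and $jD$ stays bounded for
fixed $D\in V_0$. By (\ref{short}), $ju$ has length $O(\sqrt\varepsilon)$ for
fixed $u\in U$. Therefore $\Delta_\varepsilon\to0$. The surjection of Cor.\
\ref{onto} and the set $\ku$ do not depend on $\varepsilon$. So for small
$\varepsilon$ one has $T_0+\Delta_\varepsilon=T_\gamma$ with
$\gamma\in\Gamma_\IR\cap\ku$.\qed

\bigskip

Fix such an $\varepsilon$. We now move $j$ into general position.

\begin{proposition}\label{rational}---
In Prop.\ \ref{real} one can choose $\gamma$ and $j$ defined over $\IQ$ and such
that $j(V)$ generates the algebra $J$.
\end{proposition}

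\prf The classes $h$, $b$, $E$ are linearly independent modulo $V_0$. Take a
basis of $W$ that contains them and a basis of $V_0$. Then $\kp_V$ and $\kr$ are
both spanned by monomials, and Lemma \ref{free} gives
$$\kp_V\cap\kr=V\cdot bw\cdot U.$$
By Cor.\ \ref{onto}, the restrictions $T_\gamma|_{\kp_V}$ are exactly the linear
forms that vanish on this subspace. For a linear map $j':K\to J$ the form
$F(h)N(j'\cdot\,,j'\cdot\,,j'\cdot\,)$ on $\kp_V$ is therefore of this kind if
and only if
\begin{equation}\label{constraint}
N(j'D,j'b,j'u)=0\qquad(D\in V,\ u\in U).
\end{equation}

Let $(\gamma,j)$ be as in Prop.\ \ref{real}. Then $j$ satisfies
(\ref{constraint}). The form $T_0(b,\cdot\,,\cdot\,)$ is non-degenerate on $V$:
it is the orthogonal sum of $T_0(b,h,h)$, which is positive for small
$\varepsilon$, and of $-\kappa(b)q$. Hence the linear forms $N(jD,jb,\cdot\,)$
with $D\in V$ span a space of dimension four.

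By Lemma \ref{generate} there are rational maps $j':W\to J$ arbitrarily close to
$j|_W$ such that $j'(h)=1$ and $j'(V)$ generates $J$. The common kernel of the
forms $N(j'D,j'b,\cdot\,)$, $D\in V$, is then a rational subspace of codimension
four. It is close to the corresponding kernel for $j$, which contains $j(U)$.
So $j'$ extends to a rational isomorphism $K\to J$ that is close to $j$ and
satisfies (\ref{constraint}).

The associated linear form on $\kp_V$ is rational and close to
$T_\gamma|_{\kp_V}$. Since $\gamma\mapsto T_\gamma|_{\kp_V}$ is a rational
affine map onto the space of forms vanishing on $\kp_V\cap\kr$, it equals
$T_{\gamma'}|_{\kp_V}$ for a rational $\gamma'$ close to $\gamma$. As $\ku$ is
open, $\gamma'\in\ku$.\qed

\bigskip

\begin{theorem}\label{fivefold}---
There exist a projective manifold $X$ of dimension five, a four-dimensional
subspace $V\subset\NS(X)$ containing an ample class, a Lefschetz submodule
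$M\subset H^2(X)\oplus H^4(X)\oplus H^6(X)\oplus H^8(X)$ for $V$, and a linear
embedding $V\subset J$, such that $M\cong\ka$ as $V$-modules and
$$\gog(V,M)\cong\gog(J,\ka).$$
In particular, $\gog(V,M)$ is simple of type $E_7$.
\end{theorem}

\prf Take $(\gamma,j)$ from Prop.\ \ref{rational}, and let $X\to\tilde Y$ be the
fivefold that Prop.\ \ref{perturb} associates with $\gamma$. We identify
$H^k(X)$ with $H^k(\tilde Y)$ for $k\leq4$. The class $h$ is ample on $X$,
because the morphism is finite. Define
$$M_{-3}=\IQ w,\quad M_{-1}=K,\quad M_1=(R^4)^\perp\subset H^6(X),\quad
M_3=(R^2)^\perp\subset H^8(X).$$
Poincar\'e duality on $X$ identifies $M_1$ with $K^*$ and $M_3$ with
$(\IQ w)^*$.

Clearly $V\cdot M_{-3}\subset M_{-1}$. The class
$\omega^r+\sum\gamma_k\omega^{r-k}$ is a $G$-invariant Hodge class, so Lemma
\ref{isotypic} gives $V\cdot M_{-1}\subset M_1$. The inclusions
$V\cdot R^2\subset R^4$ and $V\subset R^2$ give $V\cdot M_1\subset M_3$ and
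$V\cdot M_3=0$. Thus $M$ is a Lefschetz submodule for $V$.

By (\ref{match}) there is a constant $\lambda'\neq0$ with
$$\lambda'\int_XDxy=N(jD,jx,jy)\qquad(D\in V,\ x,y\in K).$$
Define $M\to\ka$ by $w\mapsto1$ on $M_{-3}$ and by $j$ on $M_{-1}$. Send
$y\in M_1$ to the linear form $jx\mapsto\lambda'\int_Xxy$, and $y\in M_3$ to
$\lambda'\int_Xwy$. This is an isomorphism which transforms $L_D$ into
$L_{jD}$. Since $j(V)$ contains $1$ and generates $J$, Lemma \ref{generate}
finishes the proof.\qed

\section{Passing to the N\'eron--Severi Lie algebra}\label{blowup}

To get rid of the divisor classes outside $V$, we embed $X$ in a variety that
does not see them and blow it up. The exceptional divisor then acts through the
Chern classes of the normal bundle, so these have to be controlled.

\begin{lemma}\label{embedding}---
Let $X$ be a projective manifold and $V\subset\NS(X)$ a subspace that contains
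an ample class and $c_1(X)$. Then $X$ can be embedded in a product $P$ of
Grassmannians such that the image of $\NS(P)\to\NS(X)$ is $V$, and such that the
normal bundle $\kn$ has rank $c\geq3$ and total Chern class $(1+\ell)^{c-1}$ for
some $\ell\in V$.
\end{lemma}

\prf Let $R\subset H^*(X)$ be the set of Chern characters of those elements of
$K_0(X)$ whose first Chern class lies in $V$. It is a subring, stable under
duality, and it contains $\ch(T_X)$. As a group it is finitely generated, since
this is true for topological $K$-theory. By Lemma \ref{bundle} there are vector
bundles $F_1,\ldots,F_s$ of positive rank whose Chern characters lie in $R$ and
generate $R/\IZ$ as a monoid.

Choose a very ample line bundle $\kl$ of class $\ell\in V$ such that all
$Q_i=F_i\otimes\kl$ are globally generated. Since $\exp(\ell)$ is a unit of $R$,
the classes $\ch(Q_i)$ generate $R/\IZ\exp(\ell)$ as a monoid. Hence there are
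arbitrarily large integers $n_i$ with
\begin{equation}\label{congruence}
\sum_in_i\,\ch(Q_i)\equiv2+\ch(T_X)+\sum_i\ch(Q_i^*\otimes Q_i)
\pmod{\IZ\exp(\ell)}.
\end{equation}
Choose surjections $\ko^{\oplus n_i}\to Q_i$. They define morphisms from $X$ to
Grassmannians ${\rm Gr}_i$. Together with an embedding in $\IP^{n_0}$ by $\kl$,
for a large $n_0$, they embed $X$ in $P=\IP^{n_0}\times\prod{\rm Gr}_i$. The
image of $\NS(P)$ is spanned by $\ell$ and the $c_1(Q_i)$, so it is $V$. In
$K_0(X)$ one has
$$[\kn]=(n_0+1)[\kl]-1+\sum_i\bigl(n_i[Q_i]-[Q_i^*\otimes Q_i]\bigr)-[T_X].$$
By (\ref{congruence}), $\ch(\kn)-1$ is a multiple of $\exp(\ell)$. Comparing
ranks gives $\ch(\kn)=1+(c-1)\exp(\ell)$, which is the assertion.\qed

\begin{proposition}\label{factor}---
Let $X$ be a projective manifold, $V\subset\NS(X)$ a subspace containing an
ample class, and $0\neq M\subset H^{\rm even}(X)$ a Lefschetz submodule for $V$.
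Then there is a rational projective manifold $Z$ with a surjection of graded Lie
algebras
$$\gog_{\NS}(Z)\longrightarrow\gog(V,M)\times sl_2.$$
\end{proposition}

\prf We first make two modifications, neither of which changes $\gog(V,M)$. Let
$h\in V$ be the class of an ample line bundle. For large $k$ there is a double
covering of $X$ branched along a smooth divisor of class $2(kh+c_1(X))$. Its
canonical class is the pull-back of $kh$, and the pull-back of $M$ is again a
Lefschetz submodule. So we may assume $c_1(X)\in V$. Next, replace $X$ by its
product with an elliptic curve $C$, replace $V$ by $V\oplus H^2(C)$, and replace
$M$ by $M\otimes\alpha$ for some $0\neq\alpha\in H^1(C)$. The new summand of $V$
acts as zero on $M$. So we may assume instead that $M\subset H^{\rm odd}(X)$,
and still $c_1(X)\in V$.

Take $i:X\to P$ as in Lemma \ref{embedding}, and let $\pi:Z\to P$ be the blow-up
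along $X$. Then $Z$ is rational. Let $\epsilon:E\to Z$ be the inclusion of the
exceptional divisor and $\zeta=-E|_E$. We use the standard formulae (see
\cite[Ch.\ 4.6]{GH}, \cite[Sect.\ 6.7]{Ful})
$$H^*(Z)=\pi^*H^*(P)\oplus\bigoplus_{k=0}^{c-2}\epsilon_*(\zeta^kH^*(X)),\qquad
\pi^*i_*x=\epsilon_*\Bigl(x\sum_{k=0}^{c-1}c_k(\kn)\zeta^{c-1-k}\Bigr).$$
The last sum is $y^{c-1}$, where $y=\zeta+\ell$. Since $P$ has no odd
cohomology, $i_*x=0$ for $x$ of odd degree. Hence $\epsilon_*$ induces an
isomorphism
$$H^{\rm odd}(X)\otimes\IQ[y]/(y^{c-1})\cong H^{\rm odd}(Z).$$
On the left hand side a class in $\NS(P)$ acts by its restriction to $X$, and
$E$ acts by $\ell-y$. Thus $\NS(Z)=\NS(P)\oplus\IQ E$ acts through a surjection
onto $V\oplus\IQ y$. It follows that
$$M'=M\otimes\IQ[y]/(y^{c-1})$$
is a Lefschetz submodule for the whole of $\NS(Z)$. Its grading is the right
one, because $\dim Z=\dim X+c$ and $\epsilon_*y^k$ raises the degree by $2k+2$,
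where $0\leq k\leq c-2$. So $\gog_{\NS}(Z)$ maps onto
$\gog(V\oplus\IQ y,M')$.

The classes $D+sy$ with $s\neq0$ and $D$ a Lefschetz element for $M$ are Zariski
dense in $V\oplus\IQ y$. For them
$$L_{D+sy}=L_D\otimes1+s\,(1\otimes L_y),\qquad
\Lambda_{D+sy}=\Lambda_D\otimes1+s^{-1}(1\otimes\Lambda_y).$$
As $c\geq3$, these operators generate $\gog(V,M)\times sl_2$.\qed

\bigskip

\begin{theorem}\label{main}---
There exists a rational projective manifold $Z$ such that the graded Lie algebra
$\gog(J,\ka)$ is a simple factor of $\gog_{\NS}(Z)$. This factor is of type
$E_7$, lives in degrees $-2$, $0$, $2$, and has the Albert algebra as its part of
degree two.
\end{theorem}

\prf Apply Prop.\ \ref{factor} to the module of Thm.\ \ref{fivefold}. A simple
quotient of the semisimple Lie algebra $\gog_{\NS}(Z)$ is one of its
factors.\qed

\begin{remark}---
The proof shows that $H^*(Z)$ contains the tensor product of the
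$56$-dimensional representation with an irreducible representation of another
factor $sl_2$. On the first tensor factor the operators $\Lambda_D$ of all ample
classes commute.

- The divisor classes on $Z$ account for a four-dimensional subspace of $J$. The
other elements of $J$ are reached by commutators.

- The submodule $M'$ lies in odd degree, so it is not the submodule generated by
$1\in H^0(Z)$. A Calabi--Yau threefold as in \cite{LL} would have $\ka$ as its
even cohomology ring. Our method does not apply to that situation, since it
uses that the classes in $U$ need not act by multiplication on $M$.
\end{remark}

\end{document}
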